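\documentclass[leqno,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{hypothesis}[equation]{Hypothesis}
\newtheorem{remark}[equation]{Remark}
\renewcommand{\labelenumi}{\textup{(\arabic{enumi})}}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\GR}{\check{\mathbf{H}}}
\newcommand{\Hcheck}{\check H\Gamma(Z,\check S)}
\newcommand{\dommin}{\mathrm{dom}(D_{\min})}
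\newcommand{\dommax}{\mathrm{dom}(D_{\max})}
\newcommand{\Abs}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\Inner}[1]{\langle #1\rangle}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\sgn}{sgn}

\title{A short construction of the residue map for Dirac operators twisted by ramified Euclidean line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Consider a Dirac operator twisted by a Euclidean line bundle which ramifies along a submanifold $Z$ of codimension two.
  Bera and Walpuski identified its Gelfand--Robbin quotient with a symplectic Hilbert space of sections over $Z$.
  This note gives a shorter proof of their theorem.
  The residue map is defined by duality, and its injectivity follows from a Hardy inequality on the maximal domain, proved by differentiating a single real function of the distance to $Z$.
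\end{abstract}

\tableofcontents

\section{Introduction}

Fix a closed Riemannian $n$--manifold $(X,g)$ and the following two pieces of data.

\begin{definition}[{cf.~\cite{Bis89}, \cite[\S1]{BW25}}]
  A \textbf{Dirac bundle with skew torsion} $(S,\gamma,\nabla,\Tor)$ is a Euclidean vector bundle $S\to X$ with a skew-adjoint Clifford multiplication $\gamma$, an orthogonal connection $\nabla$, and a $3$--form $\Tor$.
  The sign convention is $\gamma(v)^2=-\abs{v}^2$, and $\gamma$ is required to be parallel when $TX$ is given the connection $\nabla^T:=\nabla^{\mathrm{LC}}+\frac12\Tor$.
\end{definition}

\begin{definition}[{cf.~\cite[\S1]{BW25}}]
  \label{Def_Ramified}
  A \textbf{ramified Euclidean line bundle} $(Z,\fl)$ is a Euclidean line bundle $\fl$ on the complement of a closed set $Z\subset X$ which cannot be extended to the complement of any smaller closed set.
\end{definition}

Since $\fl$ is flat, $D=\sum_i\gamma(e_i)\nabla_{e_i}$ acts on sections of $S\otimes\fl$ over $X\setminus Z$.
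Its minimal and maximal domains are
\begin{equation*}
  \dommin:=H^1=\{\phi : \phi,\nabla\phi\in L^2\}
  \quad\text{and}\quad
  \dommax:=\{\phi\in H^1_\loc : \phi,D\phi\in L^2\},
\end{equation*}
both with the graph norm $\Abs{-}_D$.
The \textbf{Gelfand--Robbin quotient} and its \textbf{Green's form} are
\begin{equation*}
  \GR:=\frac{\dommax}{\dommin}
  \quad\text{and}\quad
  G(\phi,\psi):=\Inner{D\phi,\psi}_{L^2}-\Inner{\phi,D\psi}_{L^2}.
\end{equation*}

\smallskip

Closed subspaces of $\GR$ play the role of boundary conditions along $Z$.
Such conditions occur in the deformation theory of $\Z/2\Z$ harmonic spinors \cite{Tak15,Par23}, and writing them down requires a concrete description of $\GR$.
For a submanifold $Z$ of codimension two, the main theorem of Bera and Walpuski \cite[\S3.6]{BW25} provides one: taking the coefficient of $r^{-1/2}$ along $Z$ gives a symplectic isomorphism
\begin{equation*}
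  \res\colon(\GR,G)\cong(\Hcheck,\check\Omega).
\end{equation*}
They transfer $\GR$ to a model Dirac bundle on a tube around $Z$ and decompose it by the joint spectrum of an angular and a tangential operator.
They then determine the asymptotics of the resulting singular ordinary differential equations, estimate the residue on each summand uniformly, and reassemble the summands.
The proof given here needs none of these steps.

\smallskip

Section~\ref{Sec_Statement} introduces three anti-commuting operators $J$, $A$, $B$ on the unit normal bundle of $Z$ and states the result in full as Theorem~\ref{Thm_Main}.
To leading order,
\begin{equation*}
  r^{1/2}Dr^{-1/2}=J(\del_r+A-r^{-1}B).
\end{equation*}
The angular operator $B$ has integer spectrum, and residues take values in $\ker B$.

Section~\ref{Sec_Hardy} contains the main point.
Because $A$ anti-commutes with $B$, it drops out of the radial derivative of $\Inner{\sgn(B)u,u}$, whereas $B$ contributes with a definite sign.
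This gives a Hardy inequality on the \emph{maximal} domain for all angular modes outside $\ker B$ at once.
On $\ker B$ the operator is not singular and Hardy's classical inequality suffices.

Section~\ref{Sec_Residue} defines $\res$ as the symplectic adjoint of an explicit extension map, so that it is bounded by construction.
Green's formula shows that it is surjective, and the Hardy inequalities show that it is injective.
The only results taken for granted are standard facts about elliptic operators with smooth coefficients, Fourier series, and Hardy's inequality on an interval.
The regularity theory which \cite[\S4]{BW25} builds on the theorem is not revisited.

\smallskip

Several ingredients come from earlier work.
The model operator, the extension map, and the cut-off arguments in Lemmas~\ref{Lem_Min} and~\ref{Lem_Green} follow \cite{BW25}; what is needed about them is proved below.
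The space $\check H$ and the extension by $e^{-r\abs{A}}$ are modelled on B\"ar and Ballmann's treatment of manifolds with boundary \cite{BB12}, and the normal form above is of the type studied by Br\"uning and Seeley \cite{BS88}.
Obtaining traces from Green's formula is a classical device of Lions and Magenes, which Krainer and Mendoza \cite{KM16} apply to wedge operators.
Dolbeault, Esteban, Loss and Vega \cite{DELV04} use the sign of the angular operator to prove Hardy inequalities for the Dirac operator on $\mathbf{R}^3$.
The contribution of this note is to use that sign as a multiplier which removes the tangential operator, directly on the maximal domain.

Related domains have been determined by other means.
Albin and Gell-Redman \cite{AG16} and Hartmann, Lesch and Vertman \cite{HLV18} treat edges satisfying a Witt condition, which rules out residues.
Portmann, Sok and Solovej \cite{PSS18} treat magnetic links in $S^3$.
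Sun \cite[\S2]{Sun26} proves an analogue for the twisted scalar Laplacian using Bessel functions.

\paragraph{Conventions.}
The function $\chi\colon[0,\infty)\to[0,1]$ is smooth, equals $1$ on $[0,1/2]$, and has support in $[0,3/4)$.
Constants implicit in $\lesssim$ and $\asymp$ depend only on the fixed geometric data.
The abbreviation $\Inner{\mu}$ stands for $(1+\mu^2)^{1/2}$.

\section{The residue bundle}
\label{Sec_Statement}

The following is in force from here on; Appendix~\ref{Sec_NonCoorientable} removes the coorientation.

\begin{hypothesis}
  The branching locus $Z$ is a compact submanifold without boundary, of codimension two, with oriented normal bundle $NZ$.
\end{hypothesis}

\subsection{Polar coordinates}

Let $U\subset NZ$ be the open unit disc bundle and $\pi\colon F\to Z$ the unit circle bundle.
Embed $U$ in $X$ as a tubular neighbourhood whose derivative along $Z$ is the identity of $TZ\oplus NZ$.
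Then
\begin{equation*}
  U\setminus Z=C:=(0,1)\times F.
\end{equation*}
Write $r$ for the first coordinate and set $r:=1$ on $X\setminus U$.
Attaching $\{0\}\times F$ to $X\setminus Z$ produces the \textbf{blow-up} $\hat X$, to which $S\otimes\fl$ extends as $\hat S\otimes\hat\fl$.
Set
\begin{equation*}
  E:=(\hat S\otimes\hat\fl)|_F=\pi^*(S|_Z)\otimes\hat\fl|_F.
\end{equation*}
Identify $S|_U$ with the pullback of $S|_Z$ by any smooth isometry which is the identity over $Z$, and use parallel transport in $r$ for $\fl$.
Sections of $S\otimes\fl$ over $C$ thereby become paths $r\mapsto u(r)$ of sections of $E$.

Give $F$ the measure $\vol_F$ obtained from $\vol_Z$ and arc length on the fibres.
Subscripts $F$ and $C$ indicate $L^2$ norms and inner products with respect to $\vol_F$ and $\rd r\,\vol_F$.

\subsection{Three anti-commuting operators}

Let $\nabla^\parallel$ and $\nabla^\perp$ be the connections which $\nabla^T$ induces on $TZ$ and $NZ$, and let $\mathrm{II}$ be its second fundamental form.
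From now on $(e_i)$ is a local orthonormal frame of $TZ$.
Equip $S|_Z$ with the orthogonal connection
\begin{equation*}
  \nabla^Z:=\nabla+\tfrac12\sum_i\gamma(\mathrm{II}(-,e_i))\gamma(e_i).
\end{equation*}
For $\nu\perp e$ one has $[\frac12\gamma(\nu)\gamma(e),\gamma(w)]=\Inner{\nu,w}\gamma(e)-\Inner{e,w}\gamma(\nu)$.
Hence $\gamma$ is parallel with respect to $\nabla^Z$ and $\nabla^\parallel\oplus\nabla^\perp$.

Pulling back $\nabla^Z$ and twisting gives a connection on $E$.
Write $\del_\alpha$ for the derivative along the generator of rotations of $F$, and $\nabla^h_e$ for the derivative along the $\nabla^\perp$--horizontal lift $\tilde e$ of $e\in TZ$.
These commute, because $\tilde e$ is rotation invariant and the connection is locally pulled back from $Z$.

\begin{definition}
  At $\nu\in F$ set $J:=\gamma(\nu)$ and $I:=\gamma(\nu)\gamma(i\nu)$.
  On $\Gamma(F,E)$ define
  \begin{equation*}
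    D_Z:=\sum_i\gamma(e_i)\nabla^h_{e_i},
    \qquad
    A:=-JD_Z,
    \qquad
    B:=I\del_\alpha+\tfrac12.
  \end{equation*}
\end{definition}

Note that $I$ and $J$ are anti-commuting orthogonal complex structures and that $I$ is constant along the fibres of $F$.

\begin{prop}
  \label{Prop_Algebra}
  The operators $A$ and $B$ are symmetric, and $J$, $A$, $B$ anti-commute pairwise.
  The space $L^2\Gamma(F,E)$ is the Hilbert sum of the eigenspaces $\ker(B-k)$, $k\in\Z$, and the projections onto these preserve smoothness.
\end{prop}

\begin{proof}
  Both $I$ and $J$ commute with $\nabla^h$.
  The former commutes with $\gamma(e_i)$ and the latter anti-commutes with it.
  So $D_Z$ commutes with $B$ and anti-commutes with $J$.
  From $[\del_\alpha,J]=\gamma(i\nu)=IJ$ it follows that
  \begin{equation*}
    BJ=IJ\del_\alpha-J+\tfrac12J=-JB.
  \end{equation*}
  Therefore $A=-JD_Z$ anti-commutes with $J$ and with $B$.

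  The operator $B$ is symmetric since $I$ and $\del_\alpha$ are skew-symmetric and commute.
  The function $\Inner{D_Zu,v}-\Inner{u,D_Zv}$ is the divergence of $\sum_i\Inner{\gamma(e_i)u,v}\tilde e_i$.
  To see this, compute over a point at which $\nabla^\parallel e_i=0$; there $\operatorname{div}\tilde e_i=\operatorname{div}e_i=0$, because $\Tor$ is skew.
  Thus $D_Z$ is symmetric, and so is $A$.

  The monodromy of $\fl$ around every fibre of $F$ is $-1$.
  Otherwise $\fl$ would extend across a component of $Z$, contrary to Definition~\ref{Def_Ramified}.
  On the fibre over $z$, a section of $E$ is therefore an anti-periodic function of the angle $\alpha$ with values in $S_z$.
  It has a Fourier series $\sum_{k\in\Z}e^{(1/2-k)I\alpha}s_k$, and $B$ multiplies the $k$--th term by $k$.
  The coefficients are integrals over the fibre, so they are smooth in $z$ if the section is.
\end{proof}

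\subsection{Statement of the theorem}

\begin{definition}
  The \textbf{residue bundle} $\check S\to Z$ has as its fibre over $z$ the kernel $\{e^{I\alpha/2}s:s\in S_z\}$ of $B$ on $\pi^{-1}(z)$.
  In other words, $\check S=S|_Z\otimes_\C NZ^{-1/2}$ for the square root of $NZ$ determined by $\fl$, and
  \begin{equation*}
    \Gamma(Z,\check S)=\ker B\subset\Gamma(F,E).
  \end{equation*}
\end{definition}

By Proposition~\ref{Prop_Algebra}, $J$ and $A$ preserve $\Gamma(Z,\check S)$.
There $A$ is a symmetric elliptic operator on the closed manifold $Z$, with symbol $-J\gamma(\xi)$.
Choose a $\Inner{-,-}_F$--orthonormal basis $(\sigma_j)$ of $L^2\Gamma(Z,\check S)$ with $A\sigma_j=\mu_j\sigma_j$, and write $\rho_j:=\Inner{\rho,\sigma_j}_F$.
The $\sigma_j$ are smooth, and $\sum_j\Inner{\mu_j}^{2s}\rho_j^2$ is equivalent to $\Abs{\rho}_{H^s}^2$.
Call $\rho$ \textbf{finite} if it is a finite linear combination of the $\sigma_j$.

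\begin{definition}
  Set $m(\mu):=\Inner{\mu}$ for $\mu<0$ and $m(\mu):=\Inner{\mu}^{-1}$ for $\mu\geq0$.
  For finite $\rho$ and $\sigma$ define
  \begin{gather*}
    \Abs{\rho}_{\check H}^2:=\sum_jm(\mu_j)\rho_j^2,
    \qquad
    \check\Omega(\rho,\sigma):=-\Inner{J\rho,\sigma}_F=-2\pi\int_Z\Inner{J\rho,\sigma},\\
    \ext\rho:=\chi(r)\,r^{-1/2}\sum_je^{-r\abs{\mu_j}}\rho_j\sigma_j.
  \end{gather*}
  The completion with respect to $\Abs{-}_{\check H}$ is $\Hcheck\subset H^{-1/2}\Gamma(Z,\check S)$.
\end{definition}

Since $JA=-AJ$ and $m(\mu)m(-\mu)=1$, the operator $T:=Jm(A)=m(A)^{-1}J$ is an isometry of $\Hcheck$ with $T^2=-1$, and $\check\Omega=-\Inner{T-,-}_{\check H}$.
Hence $\check\Omega$ extends to a \textbf{symplectic form}: a bounded skew form which identifies $\Hcheck$ with its dual.

\begin{theorem}[{Bera and Walpuski \cite[\S3.6]{BW25}}]
  \label{Thm_Main}
  There is a linear map $\res\colon\GR\to\Hcheck$ with these properties:
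  \begin{enumerate}
  \item
    It is bounded with bounded inverse, and $\res^*\check\Omega=G$.
  \item
    The elements of $\dommax$ of the form $r^{-1/2}\phi$ with $\phi\in\Gamma(\hat X,\hat S\otimes\hat\fl)$ are dense.
    Each of them satisfies $\phi|_F\in\Gamma(Z,\check S)$ and
    \begin{equation*}
      \res[r^{-1/2}\phi]=\phi|_F.
    \end{equation*}
    In particular, this formula determines $\res$.
  \item
    The map $\ext$ extends to a bounded operator $\Hcheck\to\dommax$, and $\res[\ext\rho]=\rho$.
  \item
    The map $\ext$ extends further to a bounded operator $H^{-1/2}\Gamma(Z,\check S)\to L^2\Gamma(X\setminus Z,S\otimes\fl)$.
  \end{enumerate}
\end{theorem}

The proof is given in Section~\ref{Sec_Proof}.

\begin{remark}[Comparison of conventions]
  The condition on the derivative of the tubular neighbourhood is implicit in \cite[\S3.2]{BW25}, where the model metric agrees with $g$ along $Z$.
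  Horizontal lifts in \cite{BW25} refer to the Levi-Civita connection on $NZ$ rather than to $\nabla^\perp$.
  The two agree if the $1$--form $\tau:=\frac12\Tor(-,\nu,i\nu)$ on $Z$ vanishes.
  In general, the Levi-Civita lifts add the skew-adjoint endomorphism $-\frac12J\gamma(\tau)I$ to $A$ on $\check S$.
  The definition of $\check H$ requires a self-adjoint operator, and $A$ is precisely the self-adjoint part of the operator written down in \cite[\S3.6]{BW25}.
\end{remark}

\section{Hardy inequalities}
\label{Sec_Hardy}

This section gives a criterion for an element of $\dommax$ to lie in $\dommin$.

\subsection{Comparison with the model}

\begin{prop}[{cf.~\cite[\S3.2]{BW25}}]
  \label{Prop_Model}
  Set
  \begin{equation*}
    L:=\del_r+A-r^{-1}B.
  \end{equation*}
  For $0<r\leq3/4$ the measures $\vol_g$ and $r\,\rd r\,\vol_F$ are comparable with ratio $1+O(r)$, and $\gamma(\rd r)=J+O(r)$.
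  In the same region, pointwise,
  \begin{gather}
    \label{Eq_Gradient}
    \abs{\nabla\phi}+\abs{\phi}
    \asymp
    \abs{\del_r\phi}+r^{-1}\abs{\del_\alpha\phi}+\abs{\nabla^h\phi}+\abs{\phi},\\
    \label{Eq_Model}
    \abs{D\phi-r^{-1/2}JL(r^{1/2}\phi)}
    \lesssim
    r\abs{\nabla\phi}+\abs{\phi}.
  \end{gather}
\end{prop}

\begin{proof}
  Let $(x_1,x_2)$ be the fibre coordinates defined by a local orthonormal frame $(\nu_1,\nu_2)$ of $NZ$.
  The lifts $\tilde e_i$ are smooth on all of $NZ$.
  Together with $\del_{x_1},\del_{x_2}$ they form a smooth frame on $U$, which equals the orthonormal frame $(e_i,\nu_1,\nu_2)$ along $Z$.
  This gives the claim about the measures.
  It also gives \eqref{Eq_Gradient}, since two smooth connections on $S|_U$ differ by a tensor.
  Furthermore,
  \begin{equation*}
    r^{-1/2}JLr^{1/2}
    =J\del_r+r^{-1}IJ\del_\alpha+D_Z
    =\gamma(\nu_1)\del_{x_1}+\gamma(\nu_2)\del_{x_2}+\sum_i\gamma(e_i)\nabla^h_{e_i}.
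  \end{equation*}
  This operator and $D$ are the twists by $\fl$ of first order operators with smooth coefficients on $U$ whose principal symbols agree along $Z$.
  The symbols therefore differ by $O(r)$, which proves the remaining claims.
\end{proof}

\subsection{The minimal domain}

The operator $D$ is symmetric on the space $\Gamma_c$ of smooth sections with compact support in $X\setminus Z$, by the same computation as for $D_Z$.
Moreover, $D^2-\nabla^*\nabla$ has order at most one, with coefficients that are smooth on $X$; cf.~\cite[Theorem 1.10]{Bis89}.
Integration by parts yields
\begin{equation}
  \label{Eq_Elliptic}
  \Abs{\phi}_{H^1}\asymp\Abs{\phi}_D
\end{equation}
on the $H^1$--closure $H^1_0$ of $\Gamma_c$.
For $0<\eps\leq1/2$ set $\eta_\eps:=1-\chi(r/\eps)$.
Then $r\abs{\rd\eta_\eps}$ is bounded independently of $\eps$ and vanishes for $r\geq\eps$.

\begin{lemma}[{cf.~\cite[Lemma 2.6]{Tak15}, \cite[\S2.1]{BW25}}]
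  \label{Lem_Min}
  For $\phi\in\dommax$,
  \begin{equation*}
    \phi\in H^1
    \iff r^{-1}\phi\in L^2
    \iff \phi\in H^1_0.
  \end{equation*}
\end{lemma}

\begin{proof}
  The eigenvalues of $I\del_\alpha$ lie in $\Z-\frac12$, so $\Abs{\phi(r)}_F\leq2\Abs{\del_\alpha\phi(r)}_F$.
  By \eqref{Eq_Gradient}, $\phi\in H^1$ implies $r^{-1}\phi\in L^2$.
  If $r^{-1}\phi\in L^2$, then $\gamma(\rd\eta_\eps)\phi\to0$ in $L^2$, and so $\eta_\eps\phi\to\phi$ in the graph norm.
  As $\eta_\eps\phi\in H^1_0$, \eqref{Eq_Elliptic} shows that $\phi\in H^1_0\subset H^1$.
\end{proof}

In particular, $\dommin$ is closed in $\dommax$ and $G$ descends to $\GR$.
By interior elliptic regularity, $D_{\max}$ is the adjoint of $D_{\min}$, which is how it is defined in \cite{BW25}.

\begin{cor}
  \label{Cor_Path}
  If $\phi\in\dommax$, then $\underline\phi:=r^{1/2}\chi(r)\phi$ satisfies $\underline\phi,L\underline\phi\in L^2(C)$.
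\end{cor}

\begin{proof}
  Both $\chi(r)\phi$ and $r\chi(r)\phi$ lie in $\dommax$, and the latter lies in $H^1$ by Lemma~\ref{Lem_Min}.
  Hence $r\nabla(\chi(r)\phi)\in L^2$.
  Now apply \eqref{Eq_Model} to $\chi(r)\phi$.
\end{proof}

\subsection{The maximal domain}

Let $P$ be the orthogonal projection of $L^2\Gamma(F,E)$ onto $\ker B$.
Let $\Sigma:=\sgn(B)$, with $\sgn(0)=0$.

\begin{prop}
  \label{Prop_Hardy}
  Suppose that $u\in H^1_\loc(C)$ vanishes for $r\geq3/4$ and that $u,Lu\in L^2(C)$.
  \begin{enumerate}
  \item
    Without any condition at $r=0$,
    \begin{equation*}
      \Abs{r^{-1}(1-P)u}_C\leq2\Abs{Lu}_C.
    \end{equation*}
  \item
    The functions $u_j(r):=\Inner{u(r),\sigma_j}_F$ extend continuously to $r=0$.
    If $u_j(0)=0$ for every $j$, then
    \begin{equation*}
      \Abs{r^{-1}Pu}_C\leq2\Abs{Lu}_C.
    \end{equation*}
  \end{enumerate}
\end{prop}

The first inequality comes from a cancellation.

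\begin{lemma}
  \label{Lem_Cancellation}
  Every $v\in H^1\Gamma(F,E)$ satisfies $\Inner{Av,\Sigma v}_F=0$.
\end{lemma}

\begin{proof}
  By density, assume that $v$ is smooth.
  Let $v^k$ be its component in $\ker(B-k)$.
  Since $Av^k\in\ker(B+k)$,
  \begin{equation*}
    \Inner{Av,v^k}_F=\Inner{v,Av^k}_F=\Inner{v^{-k},Av^k}_F.
  \end{equation*}
  This is even in $k$ because $A$ is symmetric.
  Multiply by $\sgn(k)$ and sum.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_Hardy}]
  Consider the functions of $r$
  \begin{equation*}
    h:=\Inner{\Sigma u,u}_F,
    \qquad
    p:=\Abs{(1-P)u}_F=\Abs{\Sigma u}_F,
    \qquad
    f:=\Abs{Lu}_F.
  \end{equation*}
  The function $h$ is locally absolutely continuous and $\abs{h}\leq p^2$.
  Moreover, $\Inner{\Sigma u,Bu}_F\geq p^2$ because $B$ has integer spectrum.
  By Lemma~\ref{Lem_Cancellation}, almost everywhere,
  \begin{equation*}
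    h'=2\Inner{\Sigma u,\,Lu-Au+r^{-1}Bu}_F\geq2r^{-1}p^2-2pf.
  \end{equation*}
  For $\eps>0$ put $w:=r/(r^2+\eps^2)$ and $q:=p/(r^2+\eps^2)^{1/2}$.
  Then $r^{-1}wp^2=q^2$, $wp\leq q$, and $\abs{w'}\leq r^{-1}w$.
  Therefore
  \begin{equation*}
    (wh)'\geq-q^2+2q^2-2qf\geq\tfrac12q^2-2f^2.
  \end{equation*}
  Integrating over $(\delta,1)$ gives
  \begin{equation*}
    \int_\delta^1q^2\,\rd r\leq4\Abs{Lu}_C^2+2\eps^{-2}\,\delta\,p(\delta)^2.
  \end{equation*}
  Since $p^2$ is integrable, $\delta\,p(\delta)^2\to0$ along some sequence $\delta\downarrow0$.
  Hence $\int_0^1q^2\,\rd r\leq4\Abs{Lu}_C^2$, and monotone convergence as $\eps\downarrow0$ proves (1).

  Since $B\sigma_j=0$ and $A\sigma_j=\mu_j\sigma_j$, one has $u_j'+\mu_ju_j=\Inner{Lu,\sigma_j}_F$.
  So $u_j\in H^1(0,1)\subset C^0[0,1]$.
  If $u_j(0)=0$, then $u_j$ vanishes at both ends of the interval, and
  \begin{equation*}
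    \int_0^1\Inner{Lu,\sigma_j}_F^2\,\rd r
    =\int_0^1\bigl((u_j')^2+\mu_j^2u_j^2\bigr)\,\rd r
    \geq\frac14\int_0^1r^{-2}u_j^2\,\rd r.
  \end{equation*}
  The last step is Hardy's inequality \cite[Theorem 327]{HLP52}: $\int_0^1r^{-2}y^2\leq4\int_0^1(y')^2$ for $y\in H^1(0,1)$ with $y(0)=0$.
  Summing over $j$ proves (2).
\end{proof}

\section{The residue map}
\label{Sec_Residue}

It remains to evaluate $G$ in terms of boundary values and to bound $\ext$.

\subsection{Green's formula}

\begin{lemma}
  \label{Lem_Green}
  For $\phi,\psi\in\dommax$,
  \begin{equation*}
    G(\phi,\psi)=-\lim_{r\downarrow0}\Inner{J\underline\phi(r),\underline\psi(r)}_F
  \end{equation*}
  whenever the limit exists.
\end{lemma}

\begin{proof}
  Since $\eta_\eps\phi\in H^1_0$, $G(\eta_\eps\phi,\psi)=0$.
  Expanding this by the Leibniz rule gives
  \begin{equation*}
    G(\phi,\psi)
    =-\lim_{\eps\downarrow0}\Inner{\gamma(\rd\eta_\eps)\phi,\psi}_{L^2}
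    =-\lim_{\eps\downarrow0}\int_0^\eps\eta_\eps'(r)\Inner{J\underline\phi(r),\underline\psi(r)}_F\,\rd r.
  \end{equation*}
  Indeed, by Proposition~\ref{Prop_Model}, the error made in the second step is at most a constant times $\int_{r\leq\eps}\abs{\phi}\abs{\psi}\,\vol_g$, which tends to zero.
  Finally, $\int\eta_\eps'\,\rd r=1$ and $\int\abs{\eta_\eps'}\,\rd r$ does not depend on $\eps$.
\end{proof}

\subsection{The extension map}

\begin{lemma}[{cf.~\cite{BB12}, \cite[\S3.5]{BW25}}]
  \label{Lem_Ext}
  Every finite $\rho$ satisfies
  \begin{equation*}
    \Abs{\ext\rho}_{L^2}\lesssim\Abs{\rho}_{H^{-1/2}}
    \quad\text{and}\quad
    \Abs{\ext\rho}_D\lesssim\Abs{\rho}_{\check H}.
  \end{equation*}
\end{lemma}

\begin{proof}
  Set $v:=r^{1/2}\ext\rho$.
  As $Bv=0$, one has $\del_\alpha v=\frac12Iv$, and ellipticity on $Z$ gives $\Abs{\nabla^hv}_F\lesssim\Abs{Av}_F+\Abs{v}_F$.
  By \eqref{Eq_Gradient},
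  \begin{equation*}
    \Abs{\ext\rho}_{L^2}+\Abs{r\nabla\ext\rho}_{L^2}
    \lesssim\Abs{v}_C+\Abs{r\del_rv}_C+\Abs{rAv}_C
    \lesssim\Abs{\rho}_{H^{-1/2}}.
  \end{equation*}
  The last step holds term by term in the basis $(\sigma_j)$, because
  \begin{equation}
    \label{Eq_Integral}
    \int_0^1(1+r\abs{\mu})^2e^{-2r\abs{\mu}}\,\rd r\lesssim\Inner{\mu}^{-1}.
  \end{equation}
  In view of \eqref{Eq_Model}, only
  \begin{equation*}
    Lv=\sum_j\bigl(\chi'+(\mu_j-\abs{\mu_j})\chi\bigr)e^{-r\abs{\mu_j}}\rho_j\sigma_j
  \end{equation*}
  is left to estimate.
  The factor in parentheses is $O(1)$ if $\mu_j\geq0$ and $O(\Inner{\mu_j})$ if $\mu_j<0$.
  So \eqref{Eq_Integral} gives $\Abs{Lv}_C\lesssim\Abs{\rho}_{\check H}$.
\end{proof}

\subsection{Construction by duality}
\label{Sec_Proof}

\begin{proof}[Proof of Theorem~\ref{Thm_Main}]
  Lemma~\ref{Lem_Ext} provides the bounded extensions of $\ext$ in (3) and (4).
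  Since $\check\Omega$ is symplectic and $G$ is bounded, there is a unique bounded linear map $\res\colon\GR\to\Hcheck$ with
  \begin{equation}
    \label{Eq_Duality}
    \check\Omega(\res[\phi],\sigma)=G(\phi,\ext\sigma)
    \quad\text{for every}\quad\sigma\in\Hcheck.
  \end{equation}
  By Corollary~\ref{Cor_Path}, Proposition~\ref{Prop_Hardy} applies to $\underline\phi$ for every $\phi\in\dommax$.
  Take $\sigma=J\sigma_j$ in \eqref{Eq_Duality}.
  This is an eigensection of $A$ with eigenvalue $-\mu_j$, so Lemma~\ref{Lem_Green} yields
  \begin{equation}
    \label{Eq_Coefficients}
    (\res[\phi])_j
    =-G(\phi,\ext J\sigma_j)
    =\lim_{r\downarrow0}\Inner{J\underline\phi(r),e^{-r\abs{\mu_j}}J\sigma_j}_F
    =\underline\phi{}_j(0).
  \end{equation}
  In particular, $\res[\ext\rho]=\rho$ for finite $\rho$, and by continuity for all $\rho$.
  This completes the proof of (3).

  Suppose that $\res[\phi]=0$.
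  By \eqref{Eq_Coefficients}, both inequalities of Proposition~\ref{Prop_Hardy} hold for $\underline\phi$.
  Thus $r^{-1}\phi\in L^2$, and $[\phi]=0$ by Lemma~\ref{Lem_Min}.
  Consequently $\res$ is bijective, with bounded inverse $\rho\mapsto[\ext\rho]$.
  Now \eqref{Eq_Duality} shows that
  \begin{equation*}
    G(\phi,\psi)=G(\phi,\ext\res[\psi])=\check\Omega(\res[\phi],\res[\psi]),
  \end{equation*}
  which proves (1).

  By the above, $\dommax=H^1_0\oplus\ext\Hcheck$.
  The sections $\psi+\ext\rho$ with $\psi\in\Gamma_c$ and $\rho$ finite are therefore dense, and they belong to $r^{-1/2}\Gamma(\hat X,\hat S\otimes\hat\fl)$.
  Finally, let $\phi$ be any smooth section over $\hat X$ with $r^{-1/2}\phi\in\dommax$.
  The associated path $u=\chi(r)\phi$ is continuous up to $r=0$, with $u(0)=\phi|_F$.
  Since $r^{-2}$ is not integrable, Proposition~\ref{Prop_Hardy}~(1) forces $(1-P)u(0)=0$; that is, $\phi|_F\in\Gamma(Z,\check S)$.
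  By \eqref{Eq_Coefficients}, $\res[r^{-1/2}\phi]$ and $\phi|_F$ have the same coefficients.
  This proves (2).
\end{proof}

\appendix
\section{Removing the coorientation}
\label{Sec_NonCoorientable}

If $NZ$ is not oriented, then $I$ and $\del_\alpha$ are defined only locally over $Z$, and reversing the local orientation changes the sign of both.
Hence $B=I\del_\alpha+\frac12$ is still globally defined, as are $J$, $A$, and the bundle $\check S$ of kernels of $B$.
Apart from their role in $B$, the operators $I$ and $\del_\alpha$ entered only through identities local over $Z$ and through $\abs{\del_\alpha\phi}$.
Theorem~\ref{Thm_Main} and its proof therefore hold as written, which covers the version in \cite[Appendix A]{BW25}.

\begin{thebibliography}{DELV04}

\bibitem[AG16]{AG16}
P.~Albin and J.~Gell-Redman.
\emph{The index of Dirac operators on incomplete edge spaces}.
SIGMA 12 (2016). arXiv:1312.4241.

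\bibitem[BB12]{BB12}
C.~B\"ar and W.~Ballmann.
\emph{Boundary value problems for elliptic differential operators of first order}.
Surveys in Differential Geometry 17 (2012), 1--78.

\bibitem[BW25]{BW25}
G.~Bera and T.~Walpuski.
\emph{Dirac operators twisted by ramified Euclidean line bundles}.
2025. arXiv:2503.01392. Section numbers refer to the version dated 2026-09-14.

\bibitem[Bis89]{Bis89}
J.-M.~Bismut.
\emph{A local index theorem for non K\"ahler manifolds}.
Math. Ann. 284 (1989), 681--699.

\bibitem[BS88]{BS88}
J.~Br\"uning and R.~Seeley.
\emph{An index theorem for first order regular singular operators}.
Amer. J. Math. 110 (1988), 659--714.

\bibitem[DELV04]{DELV04}
J.~Dolbeault, M.~J.~Esteban, M.~Loss, and L.~Vega.
\emph{An analytical proof of Hardy-like inequalities related to the Dirac operator}.
J. Funct. Anal. 216 (2004), 1--21. arXiv:math-ph/0309065.

\bibitem[HLP52]{HLP52}
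G.~H.~Hardy, J.~E.~Littlewood, and G.~P\'olya.
\emph{Inequalities}.
Second edition. Cambridge University Press, 1952.

\bibitem[HLV18]{HLV18}
L.~Hartmann, M.~Lesch, and B.~Vertman.
\emph{On the domain of Dirac and Laplace type operators on stratified spaces}.
J. Spectr. Theory 8 (2018). arXiv:1709.01636.

\bibitem[KM16]{KM16}
T.~Krainer and G.~A.~Mendoza.
\emph{Boundary value problems for first order elliptic wedge operators}.
Amer. J. Math. 138 (2016). arXiv:1307.2398.

\bibitem[Par23]{Par23}
G.~J.~Parker.
\emph{Deformations of $\Z_2$--harmonic spinors on $3$--manifolds}.
2023. arXiv:2301.06245.

\bibitem[PSS18]{PSS18}
F.~Portmann, J.~Sok, and J.~P.~Solovej.
\emph{Self-adjointness and spectral properties of Dirac operators with magnetic links}.
J. Math. Pures Appl. 119 (2018). arXiv:1701.04987.

\bibitem[Sun26]{Sun26}
W.~Sun.
\emph{Deformations of $\Z/2\Z$--harmonic $1$--forms via the Banach implicit function theorem}.
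2026. arXiv:2612.10440.

\bibitem[Tak15]{Tak15}
R.~Takahashi.
\emph{The moduli space of $S^1$--type zero loci for $\Z/2$--harmonic spinors in dimension $3$}.
2015. arXiv:1503.00767.

\end{thebibliography}

\end{document}
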